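\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mbox{\slshape NP}}

\title{Odd Cuts, Negative Trees and Integer Plane Multiflows:\\ A Formula and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integer multiflow problem is $\NP$-complete even if the supply graph and the demand graph together form a plane graph. Schrijver's book ``Combinatorial Optimization'' asks whether it is polynomial-time solvable when the demand edges lie in a fixed number $c$ of faces of the supply graph. We show that it is, and that the problem is in fact fixed-parameter tractable: solvability can be decided by $2^c$ minimum $T$-join computations, whatever the size of the capacities and demands. The algorithm rests on a formula for the maximum size of an integer packing of $T$-cuts in an arbitrary graph. It applies to the dual problem of packing cuts in any conservative graph whose negative edges form $c$ trees. For this more general problem, the single-exponential dependence on $c$ is optimal under the Exponential Time Hypothesis.
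\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Integer Plane Multiflow} problem (IPM) is to route integer demands through an undirected network with integer capacities, when the supply graph $G$ and the demand graph $H$ are drawn together in the plane. By planar duality it is a special case of packing $T$-cuts, the integer dual of the minimum $T$-join problem.

Seymour~\cite{Sey} proved that the cut condition suffices for solvability if the capacities and demands have an even sum at every vertex. Without this Euler condition the problem is $\NP$-complete, by a theorem of Middendorf and Pfeiffer~\cite{MP}. Two kinds of restrictions are known to help.

The first bounds the \emph{number of demand edges}. Seymour~\cite{Sey} solved the case of two demand edges, and Korach~\cite{Kor} that of three. Seb\H{o}~\cite{Seb93} gave a polynomial algorithm for any fixed number, using Lenstra's algorithm for integer programming in fixed dimension~\cite{Len}. His algorithm also finds a maximum integer packing of $T$-cuts in any graph if $|T|$ is fixed.

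The second, weaker restriction bounds the \emph{number $c$ of faces of $G$ in which demand edges are drawn}. For $c=1$ the cut condition is sufficient~\cite{KP}, and for $c=2$ Frank~\cite{Fr} found the additional parity condition that is needed. For fixed $c$ and unit capacities and demands the problem is polynomial-time solvable (see~\cite[Section~74.2]{SYB}), which gives only a pseudo-polynomial algorithm in general. Whether IPM is polynomial-time solvable for fixed $c$ is one of the open problems collected at the end of Schrijver's book~\cite{SYB}. We know of no later solution. Naves and Seb\H{o}~\cite{NS} survey the area, and more recent work concerns approximate maximization~\cite{GKS,HMMSV} and the case of a connected minimum $T$-join~\cite{Kita}.

In this paper we prove the following.
\begin{itemize}
\item[(a)] IPM \emph{can be decided in $2^c\,O(N^3)$ time}, where $N$ is the number of edges, and a solution can be constructed in polynomial additional time. This answers the question above, with an exponent that does not depend on $c$.
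\item[(b)] The maximum size of an integer packing of $T$-cuts \emph{is given by a formula} involving $2^{|T|}$ minimum $T$-join problems. It can also be computed in polynomial time whenever a given minimum $T$-join has a bounded number of components, however large $T$ is.
\item[(c)] The algorithm of (a) solves the dual cut packing problem in all graphs, planar or not. In that generality \emph{the factor $2^c$ cannot be improved to $2^{o(c)}$} unless the Exponential Time Hypothesis (ETH) fails.
\end{itemize}

Here is the precise form of the problem.

\medskip
\noindent{\bf INTEGER PLANE MULTIFLOW (IPM)}

\noindent{\bf Input}: Graphs $G=(V,E)$ and $H=(V,F)$, a plane drawing of $G+H=(V,E\cup F)$, and $u:E\cup F\to\Z_{>0}$ written in binary.

\noindent{\bf Question}: Is there a multiset of cycles of $G+H$, each containing exactly one edge of $F$, that covers every $e\in F$ exactly $u(e)$ times and every $e\in E$ at most $u(e)$ times?

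\medskip
\noindent The parameter $c$ always refers to the given drawing.

Our starting point is the algorithm of Schlotter and Seb\H{o}~\cite{SS} for shortest odd cycles in graphs without negative cycles. They observe that an optimal cycle meets each connected component of the negative edges in a single path. They then spend \emph{one binary guess per component}, after which the parity constraint disappears and ordinary shortest path computations finish the job. In the dual of an IPM instance the demand edges become negative edges, and the $c$ faces become exactly the negative components. We too spend one bit on each component, and what disappears is the integrality constraint.

It is an old observation that a solvable instance can be made Eulerian by lowering some capacities by one (see~\cite{Fsurv} for such parity arguments). In the dual graph, a correction of this kind is a $2$-colouring of \emph{all} vertices, so there are far too many to try. We show that only the colours on the negative components matter, provided that we round the \emph{distances} between their vertices instead of the individual capacities. Within one component the colours are determined by a single bit. Passing to distances destroys planarity, but Seymour's theorem on $T$-cuts does not need it.

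\medskip
\noindent{\bf Main contribution.}
The formula is Theorem~\ref{thm:formula}. It leads to an explicit criterion for the existence of a complete cut packing (Theorem~\ref{thm:criterion}), and to an FPT algorithm for this problem (Theorem~\ref{thm:fpt}) and for IPM (Corollary~\ref{cor:ipm}). Corollary~\ref{cor:max} extends the result of~\cite{Seb93} on maximum packings, without integer programming. The lower bound is Theorem~\ref{thm:eth}.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes the notation and states the known results we use. Section~\ref{sec:alg} contains the formula and the algorithms, and Section~\ref{sec:hard} the lower bound. In Section~\ref{sec:conn} we compare the criterion with the classical cases and list some open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation for graphs.}
Graphs are undirected and may have loops and parallel edges. Let $G=(V,E)$ be connected, and let $n:=|V|$. A set $X\subseteq V$ \emph{separates} two vertices if it contains exactly one of them. The \emph{cut} $\delta(X)$ is the set of edges whose ends are separated by $X$. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$, and let $T_F$ be the set of vertices of odd degree in $F$.

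Let $T\subseteq V$ have even size. We call $F$ a \emph{$T$-join} if $T_F=T$, and $\delta(X)$ a \emph{$T$-cut} if $|X\cap T|$ is odd. Note that $|\delta(X)\cap F|\equiv|X\cap T_F|\pmod 2$, so every $T$-cut meets every $T$-join.

For a multiset $\X$ of vertex sets, $\rho_\X(x,y)$ denotes the number of members that separate $x$ and $y$. The \emph{parity colouring} $\sigma_\X:V\to\{0,1\}$ assigns to $x$ the number of members containing $x$, modulo~$2$. Clearly
\begin{equation}\label{eq:parity}
\rho_\X(x,y)\equiv\sigma_\X(x)+\sigma_\X(y)\pmod 2 .
\end{equation}
A multiset is \emph{laminar} if any two members are disjoint or nested. In algorithms, a multiset is stored as a list of distinct members with multiplicities in binary.

\medskip
\noindent{\bf Capacities and weights.}
Let $u:E\to\Z_{\ge0}$, and write $u(F):=\sum_{e\in F}u(e)$. A \emph{packing of $T$-cuts} is a multiset $\X$ of sets $X\subseteq V$ with $|X\cap T|$ odd, such that $\rho_\X(x,y)\le u(e)$ for every edge $e=xy$. Let $\nu(G,T,u)$ be the maximum size of such a packing, and let $\tau(G,T,u)$ be the minimum of $u(F)$ over all $T$-joins $F$. Then $\nu\le\tau$.

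We write $d(x,y)$ for the distance in $G$ with edge lengths $u$. A set that separates $x$ and $y$ also separates the ends of some edge on a shortest $(x,y)$-path. Hence every packing satisfies
\begin{equation}\label{eq:dist}
\rho_\X(x,y)\le d(x,y)\qquad\text{for all }x,y\in V .
\end{equation}

A weight function $w:E\to\Z$ is \emph{conservative} if no cycle has negative total weight. Given $w$, we put $u:=|w|$ and let $F$ be the set of negative edges. The \emph{negative components} $F_1,\dots,F_c$ are the connected components of $(V(F),F)$. If $w$ is conservative they are trees, and $F_i(x,y)$ denotes the edge set of the path between $x$ and $y$ in $F_i$. We use \emph{Guan's Lemma}~\cite{Guan}: $w$ is conservative if and only if $F$ is a $u$-minimum $T_F$-join.

\medskip
\noindent{\bf Problem definitions and classical results.}
A \emph{complete packing} for $w$ is a multiset of vertex sets whose cuts each contain exactly one negative edge, such that every negative edge $e$ lies in exactly $u(e)$ of the cuts and every other edge $e$ in at most $u(e)$ of them.

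\medskip
\noindent{\bf COMPLETE CUT PACKING (CCP)}

\noindent{\bf Input}: A connected graph $G=(V,E)$ and $w:E\to\Z\setminus\{0\}$.

\noindent{\bf Question}: Is there a complete packing for $w$?

\begin{proposition}\label{prop:complete}
The complete packings for $w$ are exactly the packings of $T_F$-cuts of size $u(F)$. In particular, if one exists, then $w$ is conservative.
\end{proposition}

\begin{proof}
A complete packing is clearly a packing of $T_F$-cuts of size $u(F)$. Conversely, such a packing $\X$ satisfies
$u(F)=|\X|\le\sum_{X\in\X}|\delta(X)\cap F|\le u(F)$.
Equality throughout means that $\X$ is complete. In this case $\nu\le\tau$ shows that $F$ is a minimum $T_F$-join, and Guan's Lemma applies.
\end{proof}

The value $\tau(G,T,u)$ can be computed in $O(n^3)$ time~\cite{EJ}, \cite[Chapter~29]{SYB}. We need two further results. The first is due to Seymour~\cite{Sey}; for its algorithmic part see~\cite{Bar,Seb97}.

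\begin{theorem}\label{thm:seymour}
If $u:E\to\Z_{\ge0}$ has an even sum on every cycle, then $\nu(G,T,u)=\tau(G,T,u)$, and a laminar maximum packing of $T$-cuts can be found in polynomial time.
\end{theorem}

The second is used only for Corollary~\ref{cor:max}.

\begin{theorem}[Korach and Penn~\cite{KP}]\label{thm:kp}
If a non-empty $u$-minimum $T$-join has $c$ connected components, then $\nu(G,T,u)\ge\tau(G,T,u)-(c-1)$.
\end{theorem}

\section{Which parities matter?}\label{sec:alg}

Throughout this section $G$ is connected and $u$ is positive and integer.

\subsection{A formula for the maximum packing}

Packings of $T$-cuts depend only on the distances between the vertices of $T$. This fact underlies the algorithm of~\cite{Seb93}. We prove it in the form we need, using the Helly property of subtrees of a tree.

\begin{lemma}\label{lem:extend}
Let $S\subseteq V$, and let $\Y$ be a laminar multiset of non-empty subsets of $S$ with $\rho_\Y(x,y)\le d(x,y)$ for all $x,y\in S$. Then one can find in polynomial time a multiset $\X$ of subsets of $V$ whose intersections with $S$ are the members of $\Y$, with the same multiplicities, such that $\rho_\X(x,y)\le d(x,y)$ for all $x,y\in V$.
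\end{lemma}

\begin{proof}
Represent $\Y$ in the usual way by a rooted tree $R$ and a map $\varphi:S\to V(R)$. The edges of $R$ correspond to the members of $\Y$, with copies of the same set placed in series, and each member consists of the vertices that $\varphi$ maps below its edge. Then
\begin{equation}\label{eq:lip}
\mathrm{dist}_R(\varphi(x),\varphi(y))\le d(x,y)
\end{equation}
for all $x,y\in S$, since the left-hand side equals $\rho_\Y(x,y)$. We extend $\varphi$ to $V$ one vertex at a time, preserving~\eqref{eq:lip}.

Let $v$ be the next vertex. For each vertex $x$ already mapped, let $B_x$ be the subtree of nodes of $R$ at distance at most $d(x,v)$ from $\varphi(x)$. Any two of these subtrees share a node, because $\mathrm{dist}_R(\varphi(x),\varphi(y))\le d(x,v)+d(v,y)$ and all these numbers are integers.

Let $r_x$ be the node of $B_x$ closest to the root, and choose $x$ so that $r:=r_x$ is as deep as possible. For any $y$, a common node $q$ of $B_x$ and $B_y$ has both $r$ and $r_y$ as ancestors (we count a node as its own ancestor). As $r_y$ is not deeper than $r$, the node $r$ lies on the path from $r_y$ to $q$, and so $r\in B_y$. Thus $\varphi(v):=r$ preserves~\eqref{eq:lip}.

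At the end, let $\X$ contain, for each edge of $R$, the set of vertices of $V$ mapped below it. This multiset has the required properties.

To compute it, store each series of edges that represent the same set as one edge with an integer length. The node $r_x$ is found by walking $d(x,v)$ units upwards from $\varphi(x)$, stopping at the root. Each new vertex subdivides at most one stored edge, so the stored tree has $O(n)$ edges throughout.
\end{proof}

Let $T\subseteq S\subseteq V$, and let $K_S$ be the complete graph on $S$. For a colouring $\sigma:S\to\{0,1\}$ and $x,y\in S$, define the \emph{rounded distance}
\[
d_\sigma(x,y):=
\begin{cases}
d(x,y) & \text{if } d(x,y)\equiv\sigma(x)+\sigma(y)\pmod 2,\\
d(x,y)-1 & \text{otherwise.}
\end{cases}
\]
These numbers are non-negative, since $u$ is positive and $d_\sigma(x,x)=0$. We view $d_\sigma$ as a capacity function on $K_S$.

\begin{theorem}\label{thm:formula}
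Let $T\subseteq S\subseteq V$ with $|T|$ even.
\begin{itemize}
\item[(a)] For every $\sigma:S\to\{0,1\}$, a packing of $T$-cuts in $G$ of size $\tau(K_S,T,d_\sigma)$ exists and can be found in polynomial time.
\item[(b)] If $\X$ is a packing of $T$-cuts in $G$ and $\sigma$ is the restriction of $\sigma_\X$ to $S$, then $|\X|\le\tau(K_S,T,d_\sigma)$.
\end{itemize}
Consequently,
\[
\nu(G,T,u)=\max_{\sigma:S\to\{0,1\}}\tau(K_S,T,d_\sigma).
\]
\end{theorem}

\begin{proof}
(a) Since $d_\sigma(x,y)\equiv\sigma(x)+\sigma(y)$, every cycle of $K_S$ has even $d_\sigma$-capacity. Theorem~\ref{thm:seymour} gives a laminar packing $\Y$ of $T$-cuts in $K_S$ of size $\tau(K_S,T,d_\sigma)$. It satisfies $\rho_\Y\le d_\sigma\le d$ on pairs from $S$, so Lemma~\ref{lem:extend} extends it to a multiset $\X$ of the same size. Each member of $\X$ meets $T$ in an odd number of vertices, because $T\subseteq S$. For every edge $e=xy$ of $G$ we have $\rho_\X(x,y)\le d(x,y)\le u(e)$. So $\X$ is a packing.

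(b) By~\eqref{eq:dist} and~\eqref{eq:parity}, for $x,y\in S$ the integer $\rho_\X(x,y)$ is at most $d(x,y)$ and has the parity of $\sigma(x)+\sigma(y)$. It is therefore at most $d_\sigma(x,y)$. Hence the sets $X\cap S$ for $X\in\X$ form a packing of $T$-cuts in $K_S$ with capacities $d_\sigma$, and $\nu\le\tau$ gives the claim.
\end{proof}

\subsection{FPT algorithms for CCP and IPM}

Now let $w$ be conservative, with negative components $F_1,\dots,F_c$, and take $S:=V(F)$ and $T:=T_F$. The set $S$ may be large, but few of its colourings are relevant. Call $\sigma:S\to\{0,1\}$ \emph{proper} if
\[
\sigma(x)+\sigma(y)\equiv u(e)\pmod 2\qquad\text{for every negative edge }e=xy .
\]
Each $F_i$ is a tree, so a proper colouring is determined by one freely chosen bit per component. There are thus exactly $2^c$ proper colourings.

A \emph{tour} of length $k\ge1$ consists of distinct indices $i_1,\dots,i_k\in\{1,\dots,c\}$ and vertices $x_j,y_j$ of $F_{i_j}$ for $j=1,\dots,k$. We allow $x_j=y_j$, and put $x_{k+1}:=x_1$.

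\begin{theorem}\label{thm:criterion}
For a conservative $w:E\to\Z\setminus\{0\}$ the following are equivalent:
\begin{itemize}
\item[(i)] there is a complete packing for $w$;
\item[(ii)] some proper colouring $\sigma$ satisfies $\tau(K_S,T,d_\sigma)\ge u(F)$;
\item[(iii)] for some proper colouring $\sigma$, every tour satisfies
\begin{equation}\label{eq:tour}
\sum_{j=1}^k u\bigl(F_{i_j}(x_j,y_j)\bigr)\ \le\ \sum_{j=1}^k d_\sigma(y_j,x_{j+1}).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If $\X$ is a complete packing, then $\rho_\X(x,y)=u(e)$ for every negative edge $e=xy$. By~\eqref{eq:parity}, the restriction of $\sigma_\X$ to $S$ is proper. Since $|\X|=u(F)$, Theorem~\ref{thm:formula}(b) gives~(ii).

Conversely, if (ii) holds, then Theorem~\ref{thm:formula}(a) gives a packing of $T$-cuts of size at least $u(F)$. As $F$ is a $T$-join, its size is exactly $u(F)$, and it is complete by Proposition~\ref{prop:complete}.

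To compare (ii) and (iii), fix a proper $\sigma$. Let $G_\sigma$ be the graph $K_S$ with weights $d_\sigma$, together with the edges of $F$, which are added as parallel edges and keep their negative weights. An edge $e=xy$ of $F$ has $u(e)\ge d_\sigma(x,y)$. So with respect to the absolute values of the weights, the minimum weight of a $T$-join in $G_\sigma$ is still $\tau(K_S,T,d_\sigma)$. By Guan's Lemma, the inequality in (ii) holds if and only if $G_\sigma$ is conservative.

Suppose that $G_\sigma$ is conservative, and consider a tour. If the left-hand side of~\eqref{eq:tour} is zero, there is nothing to prove. Otherwise the paths $F_{i_j}(x_j,y_j)$ and the edges $y_jx_{j+1}$ of $K_S$ form a cycle of $G_\sigma$, and~\eqref{eq:tour} says that its weight is non-negative.

Suppose now that $G_\sigma$ has a negative cycle, and choose one, $C$, with as few edges outside $F$ as possible. Since $F$ is a forest, $C$ has at least one such edge. Deleting these edges leaves vertex-disjoint paths of $F$, possibly trivial, which we call \emph{pieces}.

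We claim that different pieces lie in different negative components; this is the exchange argument of~\cite[Section~3]{SS}. If the claim fails, let $P$ be a path in $F$ with as few edges as possible that joins two different pieces. Then $P$ has no edge and no inner vertex on $C$. Its ends divide $C$ into two arcs, each of which contains an edge outside $F$. Adding $P$ to these arcs gives two cycles, each with fewer edges outside $F$ than $C$. Their weights sum to the weight of $C$ plus $2w(P)$, which is negative. So one of them is a negative cycle, contradicting the choice of $C$.

By the claim, the pieces in their cyclic order define a tour, and this tour violates~\eqref{eq:tour}.
\end{proof}

For example, let $G=K_4$, with weight $-1$ on two disjoint edges $ab$ and $a'b'$ and weight $1$ elsewhere. Up to swapping the names $a'$ and $b'$, a proper colouring has $\sigma(a)=\sigma(a')$ and $\sigma(b)=\sigma(b')$. Then $d_\sigma(a,a')=d_\sigma(b,b')=0$, and the tour through both negative edges violates~\eqref{eq:tour}. So $w$ is conservative but has no complete packing.

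Condition (ii) can be tested directly.

\medskip
\noindent{\bf FPT algorithm for CCP with parameter $c$:}
\begin{itemize}[leftmargin=52pt]
\item[{\bf Step 0.}] Compute $\tau(G,T,u)$. If it is smaller than $u(F)$, answer ``no''.
\item[{\bf Step 1.}] Compute $d(x,y)$ for all $x,y\in V$.
\item[{\bf Step 2.}] For each proper colouring $\sigma$, compute $\tau(K_S,T,d_\sigma)$. If all these values are smaller than $u(F)$, answer ``no''. Otherwise answer ``yes'', and keep a colouring $\sigma$ whose value is at least $u(F)$.
\item[{\bf Step 3.}] Construct the packing of Theorem~\ref{thm:formula}(a) for this $\sigma$.
\end{itemize}

\noindent{\bf Running time.}
Once the input has been read, Steps~0 and~1 take $O(n^3)$ time. Step~2 solves $2^c$ minimum $T$-join problems on at most $n$ vertices. The number of arithmetic operations in these steps, parity tests included, does not depend on the size of the weights. Step~3 is performed once and takes polynomial time.

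\begin{theorem}\label{thm:fpt}
CCP can be decided in $2^c\,O(n^3)$ time, where $c$ is the number of negative components. If a complete packing exists, one can be found in polynomial additional time.
\end{theorem}

\begin{proof}
Step~0 rejects exactly when $w$ is not conservative, which is correct by Proposition~\ref{prop:complete}. The answer in Step~2 is correct by Theorem~\ref{thm:criterion}, whose proof also shows that the packing of Step~3 is complete.
\end{proof}

We can now settle the multiflow problem.

\begin{corollary}\label{cor:ipm}
Consider an instance of IPM with $N$ edges whose demand edges are drawn in $c$ faces of the supply graph. Its solvability can be decided in $2^c\,O(N^3)$ time, and a solution can be found in polynomial additional time.
\end{corollary}

\begin{proof}
The connected components of $G+H$ can be treated separately. Deleting the other components only merges faces of $G$, so it does not increase $c$. Assume therefore that $G+H$ is connected, and let $D$ be its plane dual, which has at most $N+1$ vertices. Identify the edges of $D$ with those of $G+H$, and put $w:=u$ on $E$ and $w:=-u$ on $F$.

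Two faces of $G+H$ are joined in $D$ by a path of negative edges if and only if they lie in the same face of $G$. So the negative components of $D$ correspond to the faces of $G$ that contain demand edges, and there are at most $c$ of them.

Every cycle of $G+H$ is a cut of $D$, so a solution of IPM is a complete packing for $w$. Conversely, every cut of $D$ is an edge-disjoint union of cycles of $G+H$. If it has exactly one negative edge, then exactly one of these cycles contains a demand edge. Keeping this cycle from each cut turns a complete packing into a solution of IPM. The result follows from Theorem~\ref{thm:fpt}.
\end{proof}

\subsection{Maximum packings}

If there is no complete packing, the parity colouring of an optimal packing need not be proper. However, it fails to be proper on only a few edges.

\begin{corollary}\label{cor:max}
The value $\nu(G,T,u)$ can be computed in $2^{|T|}\,O(n^3)$ time. Given a non-empty $u$-minimum $T$-join with $c$ components, it can also be computed in $2^c\,O(n^{c+2})$ time. In both cases a maximum packing can be found in polynomial additional time.
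\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:formula} with $S=T$.

For the second, let $F$ be the given $T$-join, which is a forest since $u$ is positive. Put $S:=V(F)$, and let $\X$ be a maximum packing. Every $T$-cut meets $F$, so Theorem~\ref{thm:kp} gives
\[
\sum_{xy\in F}\rho_\X(x,y)\ \ge\ |\X|\ \ge\ u(F)-(c-1).
\]
Hence $\rho_\X(x,y)=u(e)$ for all but at most $c-1$ edges $e=xy$ of $F$. By~\eqref{eq:parity}, the congruence $\sigma_\X(x)+\sigma_\X(y)\equiv u(e)$ holds for all but at most $c-1$ of these edges.

A colouring of $S$ is determined by the set of edges of $F$ on which this congruence fails, together with one bit per component. Since $|F|\le n-1$, at most $2^cn^{c-1}$ colourings fail on at most $c-1$ edges. By Theorem~\ref{thm:formula}, the largest value of $\tau(K_S,T,d_\sigma)$ among these colourings is $\nu(G,T,u)$, and part~(a) of that theorem supplies the packing.
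\end{proof}

\section{A lower bound}\label{sec:hard}

CCP is $\NP$-complete by~\cite{MP}. To determine the dependence on $c$, we need a reduction in which the number of negative components is linear in the size of the formula. As in the hardness proof of~\cite[Section~4]{SS}, the weights will be $\pm1$ and the negative edges will form a matching, which makes the instance conservative automatically. Recall that under ETH, \textsc{3-Sat} with $m$ clauses cannot be solved in $2^{o(m)}$ time~\cite{IPZ}.

\begin{theorem}\label{thm:eth}
Unless ETH fails, CCP cannot be solved in $2^{o(c)}n^{O(1)}$ time, even if all weights are $\pm1$ and the negative edges form a matching.
\end{theorem}

\begin{proof}
Take a formula with $m$ clauses. We may assume that each clause has exactly three literals, repetitions allowed, and that no clause contains two complementary literals.

For each clause create a \emph{gadget} on four vertices $a,p_1,p_2,p_3$. It has edges $ap_1$ and $p_2p_3$ of weight $-1$, and edges $ap_2$ and $ap_3$ of weight $1$. The vertices $p_1,p_2,p_3$ are its \emph{ports} and represent the three literals. Put $\beta(p_1):=0$ and $\beta(p_2):=\beta(p_3):=1$.

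Add one more vertex $z$, and join it to every port $p$ by an edge of weight $\beta(p)+1$. Finally, join any two ports $p,q$ that represent complementary literals by an edge of weight $\beta(p)+\beta(q)+1$. The negative edges form a matching of size $c=2m$. Every cycle has at least as many positive as negative edges, so the weights are conservative.

\smallskip\noindent{\bf Claim}: A complete packing exists if and only if the formula is satisfiable.

\smallskip
Given a satisfying assignment, select in each gadget a port whose literal is true. Depending on whether this port is $p_1$, $p_2$ or $p_3$, take the two sets
\[
\{p_1\},\ \{p_2\};\qquad\quad \{a,p_2,p_3\},\ \{p_2\};\qquad\quad \{a,p_2,p_3\},\ \{p_3\},
\]
respectively. Each of the two cuts contains exactly one negative edge, and each negative edge of the gadget lies in exactly one of them. The edges $ap_2$ and $ap_3$ are used at most once. The selected port $p$ lies in $\beta(p)+1$ of the sets, and every other port $q$ lies in at most $\beta(q)$. Since no two selected ports are complementary, all remaining capacities are respected.

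Conversely, let $\X$ be a complete packing. Replacing sets by their complements, we may assume that no member contains $z$. Fix a gadget, and let $A$ and $B$ be the members whose cuts contain $ap_1$ and $p_2p_3$, respectively. We call them the gadget's \emph{own} sets.

As $B$ separates $p_2$ from $p_3$, its cut uses up one of the unit edges $ap_2$ and $ap_3$. No other member separates $p_2$ from $p_3$. If such a member separated $a$ from them, its cut would contain both unit edges, which is impossible. So every member other than $B$ contains all or none of $a,p_2,p_3$. It follows that every member other than $A$ and $B$ contains all or none of the four vertices of the gadget.

If $p_1\in A$, select $p_1$. Otherwise $A$ contains $a$, and hence $p_2$ and $p_3$; select the one of these two ports that lies in $B$. In both cases the selected port $p$ lies in at least $\beta(p)+1$ own sets. These exhaust the capacity of the edge $zp$, so no other member contains $p$. Hence no other member meets the gadget at all.

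Now let $p$ and $q$ be the selected ports of two different gadgets. The own sets of each gadget avoid the other gadget, so at least $\beta(p)+\beta(q)+2$ members separate $p$ and $q$. Thus $p$ and $q$ are not joined by an edge, and their literals are not complementary. All selected literals can therefore be made true at the same time, which proves the claim.

\smallskip
Finally, replace each positive edge of weight $\ell\in\{2,3\}$ by a path of $\ell$ edges of weight $1$. This changes neither $F$ nor the distances between the vertices of $V(F)$, and the weights remain conservative. By Theorem~\ref{thm:criterion}, the answer is unchanged. The resulting instance has size polynomial in $m$ and has $c=2m$ negative components, so the theorem follows.
\end{proof}

\section{Connections, Questions and Conclusion}\label{sec:conn}

\subsection{Classical results}

\noindent{\bf One and two faces:}
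Let $w$ be conservative. Then~\eqref{eq:tour} holds for every tour if $d_\sigma$ is replaced by $d$. Otherwise, exchanging the tree paths of the tour for shortest $(y_j,x_{j+1})$-paths would give a $T$-join lighter than $F$. For a proper $\sigma$ the two sides of~\eqref{eq:tour} have the same parity, and rounding lowers the right-hand side by at most $k$. So a tour of length $k$ can violate~\eqref{eq:tour} only if its slack before rounding is at most $k-2$.

For $c=1$ there is no such tour, which is the case $c=1$ of Theorem~\ref{thm:kp}. For $c=2$ there are two proper colourings up to exchanging the colours. The only obstruction is then a pair of tours without slack, one violated under each colouring, in line with Frank's theorem~\cite{Fr}. In general, $2^{c-1}$ tours certify that there is no complete packing.

\smallskip\noindent{\bf Odd cycles in plane graphs:}
Consider a connected plane graph with $N$ edges and positive integer capacities, and let $T$ be the set of its faces of odd length. The $T$-cuts of the dual are exactly its cuts with an odd number of edges. Every odd cycle of the plane graph is such a cut, and every such cut contains an odd cycle. By Corollary~\ref{cor:max}, the maximum size of an integer packing of odd cycles can thus be computed in $2^{|T|}\,O(N^3)$ time.

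\subsection{Open questions}

The graphs in the proof of Theorem~\ref{thm:eth} are not planar, so the multiflow problem itself may admit a faster algorithm.

\begin{problem}
Can IPM be solved in $2^{O(\sqrt c)}N^{O(1)}$ time, up to a polynomial factor in the length of the numbers?
\end{problem}

In Corollary~\ref{cor:max} we guess the edges on which an optimal colouring is not proper, and this puts $c$ into the exponent of $n$.

\begin{problem}
Is computing $\nu(G,T,u)$ fixed-parameter tractable in the number of components of a given minimum $T$-join?
\end{problem}

\subsection{Conclusion}

Whether a conservative graph has a complete integer packing of cuts is decided by one parity bit for each negative tree. Once these bits are fixed, a single minimum $T$-join computation gives the answer. Hence integer multiflows with $G+H$ planar and arbitrary capacities are fixed-parameter tractable in the number of faces that contain demand edges, and in particular polynomial-time solvable when this number is fixed.

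\begin{thebibliography}{99}
\bibitem{Bar} F.~Barahona. Planar multicommodity flows, max cut, and the Chinese postman problem. In \emph{Polyhedral Combinatorics}, DIMACS Series 1, AMS, 1990, 189--202.
\bibitem{EJ} J.~Edmonds and E.~L.~Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Programming} 5 (1973), 88--124.
\bibitem{Fr} A.~Frank. Packing paths in planar graphs. \emph{Combinatorica} 10 (1990), 325--331.
\bibitem{Fsurv} A.~Frank. Packing paths, circuits, and cuts: a survey. In \emph{Paths, Flows, and VLSI-Layout}, Springer, 1990, 47--100.
\bibitem{GKS} N.~Garg, N.~Kumar and A.~Seb\H{o}. Integer plane multiflow maximisation: one-quarter-approximation and gaps. \emph{Math. Programming} 195 (2022).
\bibitem{Guan} M.~Guan. Graphic programming using odd or even points. \emph{Chinese Mathematics} 1 (1962), 273--277.
\bibitem{HMMSV} C.-C.~Huang, M.~Mari, C.~Mathieu, K.~Schewior and J.~Vygen. An approximation algorithm for fully planar edge-disjoint paths. \emph{SIAM J. Discrete Math.} 35 (2021).
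\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63 (2001), 512--530.
\bibitem{Kita} N.~Kita. Constructive characterization and recognition algorithm for grafts with a connected minimum join. arXiv:2510.26975, 2025.
\bibitem{Kor} E.~Korach. \emph{Packing of $T$-cuts, and other aspects of dual integrality}. PhD thesis, University of Waterloo, 1982.
\bibitem{KP} E.~Korach and M.~Penn. Tight integral duality gap in the Chinese Postman problem. \emph{Math. Programming} 55 (1992), 183--191.
\bibitem{Len} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8 (1983), 538--548.
\bibitem{MP} M.~Middendorf and F.~Pfeiffer. On the complexity of the disjoint paths problem. \emph{Combinatorica} 13 (1993), 97--107.
\bibitem{NS} G.~Naves and A.~Seb\H{o}. Multiflow feasibility: an annotated tableau. In \emph{Research Trends in Combinatorial Optimization}, Springer, 2009, 261--283.
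\bibitem{SS} I.~Schlotter and A.~Seb\H{o}. Odd paths, cycles and $T$-joins: connections and algorithms. arXiv:2211.12862, 2022.
\bibitem{SYB} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Seb93} A.~Seb\H{o}. Integer plane multiflows with a fixed number of demands. \emph{J. Combin. Theory Ser. B} 59 (1993), 163--171.
\bibitem{Seb97} A.~Seb\H{o}. Potentials in undirected graphs and planar multiflows. \emph{SIAM J. Comput.} 26 (1997), 582--603.
\bibitem{Sey} P.~D.~Seymour. On odd cuts and plane multicommodity flows. \emph{Proc. London Math. Soc.} (3) 42 (1981), 178--192.
\end{thebibliography}

\end{document}
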